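\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newcommand{\tp}{\textsf{top}}
\newcommand{\rk}{\textsf{rank}}
\newcommand{\Spread}{\textsf{Spread}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Treewidth Bound for Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Directed reachability can be decided in polynomial time, and it can be decided in $O(\log^2 n)$ space, but no known algorithm meets both bounds. Jain and Tewari showed that polynomial time and $O(w\log n)$ space can be achieved together when the graph comes with a tree decomposition of width $w$.

We give a short, self-contained proof of their theorem. The algorithm is one recursive procedure, guided by an Euler tour of the given decomposition. Its correctness follows by cutting a path at its middle edge.
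\end{abstract}

\section{Introduction}

The reachability problem asks whether a directed graph $G$ on $n$ vertices has a path from a vertex $u$ to a vertex $v$. It is complete for nondeterministic logspace. Graph search solves it quickly but keeps a bit for every vertex, while Savitch's algorithm uses $O(\log^2 n)$ space but superpolynomial time \cite{Savitch}. Wigderson asked whether polynomial time is compatible with $O(n^{1-\epsilon})$ space for some $\epsilon>0$ \cite{Wigderson}.

For general graphs, Barnes et al.\ obtained polynomial time with $n/2^{\Theta(\sqrt{\log n})}$ space \cite{BBRS}. Small separators lead to better bounds. For planar graphs, Imai et al.\ reduced the space to $O(n^{1/2+\epsilon})$ \cite{Imai}, and Asano et al.\ reduced it to $\tilde O(n^{1/2})$ by means of \emph{universal sequences} \cite{Asano}.

For graphs of constant treewidth, reachability is in logspace by a theorem of Elberfeld, Jakoby and Tantau \cite{Elberfeld}. Jain and Tewari gave a bound that covers every width, with a running time whose exponent is independent of the width \cite{JT,JTjournal}.

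\subsection*{Our Result}

We give a simpler proof of their theorem.

\begin{theorem}[Jain and Tewari]
\label{thm:main}
There is a deterministic algorithm that takes a directed graph $G$ on $n$ vertices, a tree decomposition $T$ of $G$ of width $w$, and vertices $u$ and $v$, and decides in polynomial time and $O(w\log n)$ space whether $G$ has a path from $u$ to $v$.
\end{theorem}

The proof in \cite{JT} has two stages. The first finds separators with Reingold's algorithm \cite{Reingold}, assembles them into a new tree decomposition of logarithmic depth, and makes it binary and balanced with a lemma from \cite{Elberfeld}. The second nests universal sequences to get a sequence of leaves, determines its length, and gives an algorithm for its $r$-th term. Marks are then propagated along this sequence.

In place of the first stage, we read a rank for each node of $T$ off an Euler tour. The one property we need holds because the tour crosses each edge twice. In place of the second stage, we use a recursion that halves the length of the path, with one induction for correctness and one inequality for the running time. The proof needs no separator computation, undirected connectivity algorithm, balancing theorem or universal sequence lemma.

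Several ideas come from earlier work. Keeping one mark bit for each vertex of $O(\log n)$ bags is the idea of Jain and Tewari. Our procedure makes a call with half the budget, then calls with the full budget, then another call with half the budget. This is the recurrence behind the universal sequences of \cite{Asano}. Lehtinen, Schewe and Wojtczak \cite{LSW}, building on Parys \cite{Parys}, used it directly as a recursion for parity games. Our ranks play the role of the levels of a centroid decomposition. Splitting a tree according to powers of two in a traversal is familiar from the tree contraction of Buss \cite{Buss}; see also Ganardi and Lohrey \cite{GL}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:pieces} defines the ranks and uses them to split $T$ into pieces. Section \ref{sec:reach} presents and analyses the algorithm.

\section{Preliminaries}
\label{sec:prelim}

A \emph{subtree} of a tree is a nonempty connected subgraph, which we identify with its set of nodes. A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $B(t)\subseteq V(G)$ for each \emph{treenode} $t$, such that (i) for every vertex $x$, the set $T_x=\{t \mid x\in B(t)\}$ is a subtree, and (ii) for every edge $(x,y)$, the subtrees $T_x$ and $T_y$ intersect. Its \emph{width} $w$ is the largest bag size minus one. We take $w\geq 1$ and $n\geq 2$, since the problem is otherwise trivial.

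Root $T$ at its first treenode. Every subtree $X$ has a unique treenode $\tp(X)$ nearest to the root, and it is an ancestor of all of $X$. The \emph{Euler tour} of $T$ is a closed walk from the root that crosses each edge exactly twice. It is generated in logspace by always leaving a treenode along the edge that cyclically follows the edge of arrival \cite{CM}. The parent of a treenode is the one preceding its first visit, so parents and depths are also computable in logspace. Objects computable in logspace are never stored; we recompute them when needed.

As is implicit in \cite{JT}, a pointer into the input is assumed to fit in $O(w\log n)$ bits. (Without this convention, add the size of a pointer to the space bound.) We may also assume that $T$ has at most $n+1$ treenodes. Indeed, merge into its parent every treenode whose bag is contained in its parent's bag. This takes logspace and gives a tree decomposition of the same width. Each surviving treenode other than the root was $\tp(T_x)$ for some vertex $x$.

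Throughout, $h=\lceil\log_2(2n+1)\rceil$.

\section{Splitting the Tree into Pieces}
\label{sec:pieces}

In this section we take $T$ apart in $h+1$ rounds, each of which removes at most two treenodes from every remaining component. The order of removal comes from the following theorem.

\begin{theorem}
\label{thm:rank}
There is a logspace computable function $\rk\colon V(T)\to\{0,\ldots,h\}$ such that, in every subtree of $T$, the largest rank is attained by at most two treenodes.
\end{theorem}

\subsection{Ranking the Treenodes}

Write the Euler tour as a list of at most $2n+1$ treenodes, and pad it with copies of the root to length $2^h$. For $0\leq j\leq h$, cut the list into disjoint \emph{$j$-blocks} of $2^j$ consecutive entries. The treenodes of a block form a subtree, so every block has a top.

\begin{definition}
For a treenode $t$, $\rk(t)$ is the largest $j$ such that $t$ is the top of a $j$-block.
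\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Every treenode is the top of a $0$-block, so its rank is defined. We compute it in logspace by finding the entry of least depth in each block.

Let $X$ be a subtree with largest rank $j$. The root is the only treenode of rank $h$, so we may assume $j<h$. Then $X$ does not contain the root. Let $e$ be the edge from $\tp(X)$ to its parent.

Let $t\in X$ be the top of a $j$-block, and let $I$ be the $(j+1)$-block containing that block. The top of $I$ is an ancestor of $t$, and it lies outside $X$ because its rank exceeds $j$. Hence the tour crosses $e$ within $I$. Since the tour crosses $e$ only twice, there are at most two possibilities for $I$. Moreover, $I$ determines $t$: one half of $I$ has top $\tp(I)\neq t$, so $t$ is the top of the other half.
\end{proof}

\subsection{Defining Pieces and Windows}

\begin{definition}
For $0\leq j\leq h$, a \emph{piece of level $j$} is a component $X$ of the forest induced by the treenodes of rank at most $j$. Its \emph{hubs} are its treenodes of rank exactly $j$, if any. Its \emph{children} are the components left when the hubs are deleted from $X$, regarded as pieces of level $j-1$. Its \emph{window} $W(X)$ consists of $u$, $v$ and all vertices in the bags of the hubs of $X$ and of its ancestor pieces.
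\end{definition}

Pieces of different levels count as different, even if they have the same treenodes. The only piece of level $h$ is $T$, every other piece has a unique parent, and pieces of level $0$ have no children. If $Y$ is a child of $X$, then $W(X)\subseteq W(Y)$. We name a piece by its level and its top, using $O(\log n)$ bits.

\begin{lemma}
\label{lem:pieces}
Every window has $O(w\log n)$ vertices. The parent, the children and the window of a piece are computable from its name in logspace.
\end{lemma}

\begin{proof}
A piece has at most two hubs by Theorem \ref{thm:rank}, so $|W(X)|\leq 2+2(h+1)(w+1)$. If $\rk(t)\leq j$, we find the top of the level $j$ piece containing $t$ by climbing from $t$ for as long as the ranks stay at most $j$. This names the ancestors of a piece and tests membership in a piece. Children, hubs and windows are then listed by running through all treenodes.
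\end{proof}

\section{Deciding Reachability using the Pieces}
\label{sec:reach}

Algorithm \ref{algo:spread} maintains a global set $M$ of \emph{marked} vertices. While working on a piece, it remembers only the marks in the window of that piece. We prove the following theorem about it.

\begin{theorem}
\label{thm:reach}
Started with $M=\{u\}$, the call $\Spread(T,h)$ ends with $v$ marked if and only if $G$ has a path from $u$ to $v$. It can be executed in polynomial time and $O(w\log n)$ space.
\end{theorem}

\begin{algorithm}[ht]
\SetAlgoNoLine
\DontPrintSemicolon
\SetKwFor{ForEach}{for each}{do}{endfor}
\caption{$\Spread(X,k)$}
\label{algo:spread}
\KwIn{a piece $X$ and an integer $k\geq 0$}
\textbf{if} $k=0$ \textbf{then return}\;
$\Spread(X,k-1)$\label{line:first}\;
$M\gets M\cup\{y\in W(X)\mid (x,y)\in E(G)\text{ for some }x\in M\}$\label{line:edge}\;
\ForEach{child $Y$ of $X$}{
  $\Spread(Y,k)$\label{line:child}\;
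  $M\gets M\cap W(X)$\label{line:forget}\;
}
$\Spread(X,k-1)$\label{line:last}\;
\end{algorithm}

Marks are erased only in line \ref{line:forget}, and windows grow from parent to child. Hence \emph{no vertex of $W(X)$ loses its mark during a call on $X$}, including its subcalls. Also, $M\subseteq W(X)$ whenever a call on $X$ starts or returns.

\subsection{Following a Path}

We say that a directed path \emph{fits} a piece $X$ if its ends lie in $W(X)$ and each of its vertices $z\notin W(X)$ satisfies $T_z\subseteq X$.

\begin{lemma}
\label{lem:path}
Let $P$ be a path with fewer than $2^k$ edges that fits $X$. If the first vertex of $P$ is marked when $\Spread(X,k)$ starts, then its last vertex is marked when the call returns.
\end{lemma}

\begin{proof}
We use induction on $j+k$, where $j$ is the level of $X$. If $P$ has no edge, its only vertex stays marked. Otherwise $k\geq 1$, and $P$ has an edge $(a,b)$ with fewer than $2^{k-1}$ edges on each side of it. Along $P$, let $x$ be the last vertex of $W(X)$ at or before $a$, and let $y$ be the first vertex of $W(X)$ at or after $b$. Cut $P$ at $x$ and $y$ into paths $P_1$, $Q$ and $P_2$. Both $P_1$ and $P_2$ fit $X$ and have fewer than $2^{k-1}$ edges.

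By induction applied to $P_1$, the vertex $x$ is marked after line \ref{line:first}. If $Q$ is a single edge, then line \ref{line:edge} marks $y$. Otherwise, consider the inner vertices $z$ of $Q$. They lie outside $W(X)$, so each $T_z$ lies in $X$ and contains no hub of $X$. The subtrees of consecutive vertices intersect, so all these subtrees lie in a single child $Y$ of $X$. Thus $Q$ fits $Y$, and by induction $y$ is marked after the call $\Spread(Y,k)$ in line \ref{line:child}.

In both cases $y$ is marked when line \ref{line:last} is reached. By induction applied to $P_2$, the last vertex of $P$ is marked after that line.
\end{proof}

\subsection{Bounding Time and Space}

\begin{lemma}
\label{lem:cost}
The call $\Spread(T,h)$ can be executed in $O(w\log n)$ space and polynomial time.
\end{lemma}

\begin{proof}
Again let $j$ be the level of $X$. Each recursive call lowers $j+k$ by one, so at most $2h$ calls are suspended at any moment. We store $k$ and the name of $X$ for the current call only. For each suspended call we store two bits, saying whether it is waiting at line \ref{line:first}, \ref{line:child} or \ref{line:last}. This is enough to resume it. On a return to line \ref{line:first} or \ref{line:last}, we increase $k$ by one. On a return from $Y$ to line \ref{line:child}, Lemma \ref{lem:pieces} gives the parent $X$ and the next child after $Y$. The recursion therefore takes $O(\log n)$ bits in all.

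We store $M$ as a bit-vector whose $i$-th bit belongs to the $i$-th smallest vertex of the current window. By Lemma \ref{lem:pieces}, it has $O(w\log n)$ bits, and the position of a vertex is found in logspace by counting. A second such vector suffices to execute line \ref{line:edge} and to copy the marks when the window changes.

For the time bound, we show by induction on $j+k$ that $\Spread(X,k)$ generates at most $|X|\,4^{j+k}$ calls, counting itself. This is clear for $k=0$. For $k\geq 1$, the children of $X$ are disjoint subsets of $X$, so the number of calls is at most
\[
1+2|X|\,4^{j+k-1}+\sum_{Y\text{ child of }X}|Y|\,4^{j+k-1}\;\leq\;|X|\,4^{j+k}.
\]
Hence there are at most $(n+1)16^h=O(n^5)$ calls in total. Apart from its subcalls, each takes polynomial time.
\end{proof}

New marks arise only in line \ref{line:edge}, so every marked vertex is reachable from $u$. Conversely, a simple path from $u$ to $v$ fits $T$ and has fewer than $2^h$ edges, so by Lemma \ref{lem:path} it causes $v$ to be marked. Together with Lemma \ref{lem:cost}, this proves Theorem \ref{thm:reach}, and with it Theorem \ref{thm:main}.

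\end{document}
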